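\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tp}{\mathsf T}
\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
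\DeclareMathOperator{\re}{Re}

\title[Positive spectral resolutions for unbounded generators]
{Positive Spectral Resolutions for Unbounded\\ Non-Reversible Banded Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Karlin--McGregor formula with one positive spectral measure for a class of Markov processes on $\Nzero$ with arbitrary finite bandwidth and unbounded rates, without assuming reversibility. The generators are $Q=T-W$, where $T$ has a positive bidiagonal factorization and $W$ is diagonal with entries strictly increasing to infinity. They include all irreducible birth--death generators and all time changes of a stochastic positive bidiagonal factorization by a strictly increasing unbounded clock. The minimal transition function is $\int\e^{-xt}\varphi_i(x)\psi_j(x)\dd\sigma(x)$, where $\sigma\ge0$ and the eigenfunctions $\varphi_i,\psi_j$ are real entire functions with only real zeros. No growth, ellipticity or non-explosion condition is needed.

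The algebraic basis is an extension of the Gantmacher--Krein theorem: $W-T$ has real spectrum for every totally nonnegative $T$ if and only if the diagonal of $W$ is unimodal.

Two further results delimit the formula. The entrywise positive matrix of measures of the bounded theory need not exist, even for increasing clocks. Moreover, a recurrent banded chain has a real spectral representation under every clock only if it is reversible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Symmetry is not the only reason for a Markov generator to have real spectrum. For a birth--death process, Karlin and McGregor \cite{KM} expressed all transition probabilities through one positive measure and its orthogonal polynomials, with no bound on the rates. Kendall \cite{Kendall} obtained real spectral representations for all reversible processes. When longer jumps are allowed, reversibility is exceptional, and total positivity can take its place. The relevant hypothesis is a positive bidiagonal factorization (PBF)
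\begin{equation}\label{eq:PBF}
T=L_1\cdots L_pU_q\cdots U_1 .
\end{equation}
Under this hypothesis, Branquinho, Foulqui\'e-Moreno and Ma\~nas proved a spectral Favard theorem \cite{BFM1} and a Karlin--McGregor formula in discrete time \cite{BFM2}. Both use mixed-type multiple orthogonal polynomials and an entrywise positive $q\times p$ matrix of measures. Uniformization carries the formula to generators with bounded rates \cite[Section~4]{Manas}.

Unbounded rates have remained outside this theory. The Favard theorem of \cite{BFM3} covers unbounded matrices whose truncations acquire a PBF after a scalar shift. Ma\~nas showed that an unbounded conservative generator with this property is tridiagonal \cite[Proposition~5.1]{Manas}. He proposed instead the generators
\begin{equation}\label{eq:clock}
Q=V(\hT-I),\qquad V=\diag(v_0,v_1,\ldots),
\end{equation}
where $\hT$ is a stochastic matrix with a PBF and $v_n>0$ is the rate of a clock at state $n$. He represented each value of the resolvent by spectral data that change with the Laplace variable. Positive spectral resolutions for unbounded non-reversible generators, and the behavior of the resolvent near the origin, are listed as open problems in \cite[Section~9]{Manas}. A different route to non-reversible expansions, through similarity to a birth--death chain, is taken by Choi and Patie \cite{ChoiPatie}.

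The main point of the present paper is that the existence of a resolution depends on the \emph{order} of the clock rates. If $v_n$ increases strictly to infinity, then
\begin{equation}\label{eq:intro}
P_{i,j}(t)=\int_0^\infty\e^{-xt}\varphi_i(x)\psi_j(x)\dd\sigma(x),\qquad t\ge0,
\end{equation}
with one positive measure $\sigma$ and entire right and left eigenfunctions. If the order is disturbed at three states, the resolvent can have non-real poles.

Several ingredients have precedents. The real spectrum of a totally nonnegative matrix is due to Gantmacher and Krein \cite{GK}. Barkovskii and Yudovich \cite{BY} studied oscillatory Green functions with a weight of variable sign. Karlin and Pinkus \cite{KP} proved real-rootedness when the spectral parameter lies on a shifted diagonal, which is close to the constant-diagonal case of Lemma~\ref{lem:bordered}. Our eigenvalue count is a variant of the Birman--Schwinger principle, which Albert \cite{Albert} combined with total positivity. The passage from truncations to a limiting measure follows \cite{BFM1,BFM3}, and the coordinates between consecutive factors are those of \cite{Manas,ManasCF}. In \cite{BFM1,BFM3}, compactness comes from positive Christoffel numbers. Here those numbers change sign, and a different estimate is required.

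\subsection{Main results}

\begin{enumerate}
\item \emph{Real spectrum beyond total nonnegativity (Section~\ref{sec:real}).}
Theorem~\ref{thm:unimodal} shows that $W-T$ has real spectrum for all totally nonnegative $T$ exactly when the diagonal matrix $W$ is unimodal. For oscillatory $T$ the spectrum is also simple. The Gantmacher--Krein theorem corresponds to $W=0$.

\item \emph{The mixed-type formula for unbounded rates (Section~\ref{sec:measures}).}
Theorem~\ref{thm:mixed} represents the transition function by the two polynomial families and one $q\times p$ matrix of real measures, whenever the clock is nondecreasing and unbounded. All absolute moments are finite.

\item \emph{The positive spectral resolution (Section~\ref{sec:positive}).}
Theorem~\ref{thm:main} proves \eqref{eq:intro} for strictly increasing unbounded clocks. Corollary~\ref{cor:long} derives the singular part of the resolvent at the origin and a strong ratio limit theorem.

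\item \emph{Obstructions (Section~\ref{sec:sharp}).}
Proposition~\ref{pro:signed} shows that the matrix of measures is not entrywise positive in general. Theorem~\ref{thm:rigid} shows that every non-reversible recurrent banded kernel has a clock for which no real spectral representation exists. Thus the problem of \cite{Manas} has a negative answer if no condition is placed on the clock.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} introduces the class of generators. Section~\ref{sec:real} concerns finite matrices and can be read on its own. Sections~\ref{sec:measures} and~\ref{sec:positive} pass to the semi-infinite limit, first for the measures and then for the eigenvectors. Section~\ref{sec:sharp} contains the obstructions.

\section{Matrix and probabilistic preliminaries}\label{sec:prelim}

This section collects the classical facts that will be used and defines the generators.

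\subsection{Totally nonnegative and oscillatory matrices}

We write $X[I,J]$ for the minor with rows $I$ and columns $J$, both in increasing order. The empty minor is $1$. A matrix is \emph{totally nonnegative} (TN) if its minors are nonnegative, and \emph{totally positive} (TP) if they are positive. It is \emph{oscillatory} if it is TN and nonsingular, with positive first subdiagonal and first superdiagonal. The following facts can be found in \cite{GK,Pinkus}.
\begin{itemize}
\item[(T1)] Nonnegative bidiagonal matrices and products of TN matrices are TN. Increasing the first or the last diagonal entry of a square TN matrix keeps it TN.
\item[(T2)] The eigenvalues of an oscillatory matrix are positive and simple.
\item[(T3)] If $T$ is oscillatory, its principal minors are positive. So are $T[K\cup\{i\},K\cup\{i+1\}]$ and $T[K\cup\{i+1\},K\cup\{i\}]$ whenever $i,i+1\notin K$.
\item[(T4)] Every TN matrix is a limit of TP matrices (Whitney).
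\end{itemize}

\subsection{Ordered generators}

Fix $p,q\ge1$ and put $d=p+q$. In a PBF \eqref{eq:PBF} the matrices are indexed by $\Nzero$, the $L_a$ are lower bidiagonal, the $U_b$ are upper bidiagonal, and all entries on the two diagonals of each factor are positive. We rename the factors, in the same order, as $T=M_1\cdots M_d$.

\begin{definition}[Ordered generator]
Let $T$ have a PBF and let $W=\diag(w_0,w_1,\ldots)$. The matrix $Q=T-W$ is an \emph{ordered generator} if
\[
w_0\le w_1\le\cdots,\qquad w_n\to\infty,\qquad \sum_mT_{n,m}\le w_n\quad(n\in\Nzero).
\]
It is \emph{strictly ordered} if $w_n<w_{n+1}$ for all $n$.
\end{definition}

Killing and explosion are both allowed. We denote by $P(t)$ the minimal transition function of $Q$, and we put $H=-Q=W-T$.

\begin{example}[Time changes and birth--death processes]
The generator \eqref{eq:clock} is ordered if $v_n$ is nondecreasing and unbounded: take $T=V\hT$ and $W=V$, and absorb $V$ into $L_1$. This covers, for instance, the Pi\~neiro kernels of \cite[Section~7]{Manas} in their PBF region, run at the rates $v_n=(n+1)^\gamma$ with any $\gamma>0$.

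Every irreducible birth--death generator is strictly ordered. Indeed, the Gaussian pivots of $Q+W$ are $u_0=w_0+Q_{0,0}$ and $u_n=w_n+Q_{n,n}-Q_{n,n-1}Q_{n-1,n}/u_{n-1}$. They are all positive if the $w_n$ are chosen successively large enough, and then $Q+W$ has a PBF.
\end{example}

Let $X^{[N]}$ be the truncation of $X$ to the indices $0,\ldots,N$. The lower factors precede the upper ones, so $T^{[N]}=M_1^{[N]}\cdots M_d^{[N]}$. Hence $T^{[N]}$ is oscillatory. The substochastic matrices $\exp(tQ^{[N]})$ increase entrywise to $P(t)$ as $N\to\infty$ \cite[Chapter~2]{Anderson}. The eigenvalues of $H^{[N]}$ have nonnegative real part, and for $\re z<0$,
\begin{equation}\label{eq:G}
G(z):=(H^{[N]}-z)^{-1}=\int_0^\infty\e^{zt}\exp(tQ^{[N]})\dd t,
\qquad |G_{i,j}(z)|\le\frac1{|\re z|}.
\end{equation}
For real $z<0$, both $\det(H^{[N]}-z)$ and all entries of $G(z)$ are positive.

The two outer diagonals of $H$ have no zero entries. There are therefore unique polynomial sequences $B^{(b)}=(B_i^{(b)})_{i\ge0}$, $1\le b\le q$, and $A^{(a)}=(A_j^{(a)})_{j\ge0}$, $1\le a\le p$, with
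\[
HB^{(b)}(z)=zB^{(b)}(z),\qquad H^\tp A^{(a)}(z)=zA^{(a)}(z),
\]
and with $B_i^{(b)}=\delta_{i,b-1}$ for $i<q$ and $A_j^{(a)}=\delta_{j,a-1}$ for $j<p$.

\section{Diagonal perturbations of totally nonnegative matrices}\label{sec:real}

All matrices in this section are finite. Adding a diagonal matrix usually destroys total nonnegativity. The next lemma shows that it is recovered once the perturbed indices are eliminated, provided that they lie at the two ends.

\subsection{Pencils with real zeros}

\begin{lemma}[Elimination at the two ends]\label{lem:schur}
Let $T$ be oscillatory, and let $E=\diag(\epsilon_i)$ be nonnegative. Then $\det(T+E)>0$. Suppose that $E$ vanishes on a nonempty interval of indices $R$, with complement $R^c$. Then the Schur complement $S$ of the block $(T+E)_{R^c,R^c}$ in $T+E$ is oscillatory, and its entries are bounded by a constant depending only on $T$.
\end{lemma}

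\begin{proof}
Expanding $\det(T+E)$ in the $\epsilon_i$ gives principal minors of $T$ as coefficients, so it is positive by (T3).

Let $I,J\subset R$ have the same size. Since $R$ is an interval, each index of $R^c$ has the same position in $R^c\cup I$ as in $R^c\cup J$. Hence no signs appear in the expansion
\[
S[I,J]=\frac{(T+E)[R^c\cup I,R^c\cup J]}{(T+E)[R^c,R^c]}
=\frac{\sum_{K\subset R^c}\epsilon_K\,T[K\cup I,K\cup J]}{\sum_{K\subset R^c}\epsilon_K\,T[K,K]},
\qquad \epsilon_K=\prod_{i\in R^c\setminus K}\epsilon_i .
\]
Thus $S[I,J]$ is a convex combination of the nonnegative numbers $T[K\cup I,K\cup J]/T[K,K]$. This gives total nonnegativity and the bound. The term $K=R^c$ has positive weight, so (T3) shows that $\det S$, $S_{i,i+1}$ and $S_{i+1,i}$ are positive.
\end{proof}

\begin{proposition}[Real zeros of diagonal pencils]\label{pro:pencil}
Let $T$ be oscillatory of order $n$. Let $D(z)=\diag(d_1(z),\ldots,d_n(z))$, where the $d_i$ are real polynomials of degree at most one. Assume that
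\begin{enumerate}
\item[(a)] there is $x_0\in\R$ with $d_i(x_0)<0$ for all $i$;
\item[(b)] for every $x\in\R$, the set $R(x)=\{i:d_i(x)>0\}$ is an interval, possibly empty.
\end{enumerate}
Then all zeros of $\det(T-D(z))$ are real and simple.
\end{proposition}

\begin{proof}
For real $x$, split $D(x)=D_+(x)-D_-(x)$ into its positive and negative parts, and put
\[
K(x)=\bigl(T+D_-(x)\bigr)^{-1}D_+(x).
\]
By Lemma~\ref{lem:schur}, $K$ is continuous on $\R$, and $\det(T-D(x))=0$ exactly when $1$ is an eigenvalue of $K(x)$.

The columns of $K(x)$ outside $R=R(x)$ vanish. Its $R\times R$ block is $S^{-1}D_R$, where $D_R$ is the restriction of $D(x)$ to $R$ and $S$ is the Schur complement of Lemma~\ref{lem:schur} for $E=D_-(x)$. The matrix $D_R^{-1}S$ is oscillatory. By (T2), the eigenvalues of $K(x)$ are nonnegative, and the nonzero ones are simple. List them as $\kappa_1(x)\ge\cdots\ge\kappa_n(x)$. These functions are continuous, and they all vanish at $x_0$.

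Let $n_+$ and $n_-$ count the $d_i$ with positive and with negative slope. For large positive $x$, the set $R(x)$ consists of the $n_+$ indices with positive slope. Since $S$ stays bounded, $D_R^{-1}S\to0$ as $x\to+\infty$. Hence $\kappa_1,\ldots,\kappa_{n_+}$ tend to $+\infty$, and each of them equals $1$ somewhere in $(x_0,\infty)$. Two of them cannot equal $1$ at the same point. This gives $n_+$ distinct zeros to the right of $x_0$, and in the same way there are $n_-$ to its left. The polynomial $\det(T-D(z))$ is nonzero at $x_0$ and has degree at most $n_++n_-$, so these are all its zeros and they are simple.
\end{proof}

A finite sequence is \emph{unimodal} if it is first nondecreasing and then nonincreasing; either part may be empty. Equivalently, all the sets $\{i:w_i>x\}$ are intervals.

\begin{theorem}[Gantmacher--Krein theorem with a unimodal diagonal]\label{thm:unimodal}
Let $W=\diag(w_1,\ldots,w_n)$ be real. If $(w_i)$ is unimodal, then $W-T$ has real spectrum for every TN matrix $T$, and real simple spectrum for every oscillatory $T$. If $(w_i)$ is not unimodal, then $W-T$ has a non-real eigenvalue for some TP matrix $T$.
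\end{theorem}

\begin{proof}
For oscillatory $T$, apply Proposition~\ref{pro:pencil} with $d_i(z)=w_i-z$. The TN case follows from (T4).

If $(w_i)$ is not unimodal, there are $a<b<c$ with $w_b<w:=\min(w_a,w_c)$. Put $s=w-w_b$. Let $T$ vanish outside the rows and columns $a,b,c$, and let that block be
\[
sB+\diag(w_a-w,\,0,\,w_c-w),\qquad
B=\begin{bmatrix}1&1&1\\1&1&1\\0&1&1\end{bmatrix}.
\]
The matrix $B$ is TN, so $T$ is TN by (T1). On this block, $T-W=s(B+\diag(0,1,0))-wI$. In the variable $y=z-1$, the characteristic polynomial of $B+\diag(0,1,0)$ is $y^3-y^2-2y-1$, with discriminant $-31$. Thus $W-T$ has non-real eigenvalues, and they persist for TP matrices close to $T$.
\end{proof}

\subsection{Bordered determinants}

Slopes of both signs were allowed in Proposition~\ref{pro:pencil} in order to treat the cofactors that give eigenvectors.

\begin{lemma}[A zero-free gap]\label{lem:bordered}
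Let $B$ be TN of order $n+1$, and let $0\le k\le n$. Label its rows, in order, $1,\ldots,k,*,k+1,\ldots,n$, and its columns $1,\ldots,n,\dagger$. Let $a_1\le\cdots\le a_n$, put $a_0=-\infty$ and $a_{n+1}=+\infty$, and assume $a_k<a_{k+1}$. Let $\beta(z)$ be the determinant obtained from $B$ by subtracting $a_i-z$ from the entry labelled $(i,i)$, for $1\le i\le n$. Then $\beta\ge0$ on $(a_k,a_{k+1})$, and either $\beta\equiv0$ or all its zeros lie in $\R\setminus(a_k,a_{k+1})$.
\end{lemma}

\begin{proof}
By (T4) and Hurwitz's theorem, we may assume that $B$ is TP. Put $\varepsilon_i=1$ for $i\le k$ and $\varepsilon_i=-1$ for $i>k$, and define
\[
\widetilde B_{i,j}=\varepsilon_i\bigl(B_{i,j}-B_{i,\dagger}B_{*,j}/B_{*,\dagger}\bigr),\qquad 1\le i,j\le n.
\]
Moving the row $*$ below the rows of a set $I$ contributes the sign $\prod_{i\in I}\varepsilon_i$. Elimination with the pivot $B_{*,\dagger}$ therefore gives
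\[
\widetilde B[I,J]=\frac{B[I\cup\{*\},J\cup\{\dagger\}]}{B_{*,\dagger}}>0,
\qquad
\beta(z)=B_{*,\dagger}\det\bigl(\widetilde B-D(z)\bigr),
\]
where $d_i(z)=\varepsilon_i(a_i-z)$. All $d_i$ are negative on $(a_k,a_{k+1})$, so $\beta>0$ there by Lemma~\ref{lem:schur}. For $x\le a_k$ we have $R(x)=\{i\le k:a_i>x\}$, and for $x\ge a_{k+1}$ we have $R(x)=\{i>k:a_i<x\}$. These sets are intervals, and Proposition~\ref{pro:pencil} applies.
\end{proof}

\section{Spectral measures for ordered generators}\label{sec:measures}

Let $Q$ be an ordered generator. By Theorem~\ref{thm:unimodal}, the eigenvalues $\lambda$ of $H^{[N]}$ are real and simple, and they are nonnegative. For each $\lambda$, choose real vectors $f,g$ with
\[
H^{[N]}f=\lambda f,\qquad g^\tp H^{[N]}=\lambda g^\tp,\qquad g^\tp f=1.
\]
The dependence of $f$ and $g$ on $\lambda$ and $N$ is not displayed. Define
\begin{equation}\label{eq:muN}
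\mu_{i,j}^{[N]}=\sum_\lambda f_ig_j\,\delta_\lambda,
\qquad\text{so that}\qquad
\exp(tQ^{[N]})_{i,j}=\int\e^{-xt}\dd\mu_{i,j}^{[N]}(x).
\end{equation}
These measures are signed, and the task is to bound their total variation. In this section $N$ is large compared with the indices that are held fixed. The constant $C$ may depend on $Q$ and on those indices, but not on $N$ or $\lambda$.

\subsection{A total variation bound from the factors}

For $0\le r\le d$, put
\[
f^{(r)}=M_{r+1}^{[N]}\cdots M_d^{[N]}f,\qquad
g^{(r)}=\bigl(M_1^{[N]}\cdots M_r^{[N]}\bigr)^\tp g.
\]
The products $f^{(r)}_kg^{(r)}_k$ are the residues associated with rank-one perturbations of $T^{[N]}$ that preserve total nonnegativity in both directions. This is enough to control their absolute values.

\begin{lemma}[Two-sided rank-one perturbations]\label{lem:TV}
For fixed $r$ and $k$,
\[
\sum_\lambda\frac{|f^{(r)}_kg^{(r)}_k|}{(1+\lambda)^2}\le C.
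\]
\end{lemma}

\begin{proof}
Let $u=M_1^{[N]}\cdots M_r^{[N]}e_k$ and $y^\tp=e_k^\tp M_{r+1}^{[N]}\cdots M_d^{[N]}$. Their $\ell^1$ norms are bounded in $N$. Put $\nu_\lambda=f^{(r)}_kg^{(r)}_k$ and
\[
F(z)=y^\tp(H^{[N]}-z)^{-1}u=\sum_\lambda\frac{\nu_\lambda}{\lambda-z}.
\]
We may assume that $F\not\equiv0$. For $t\ge-1$, the matrix
\[
T^{[N]}+t\,uy^\tp=M_1^{[N]}\cdots M_r^{[N]}\,(I+te_ke_k^\tp)\,M_{r+1}^{[N]}\cdots M_d^{[N]}
\]
is TN. By Theorem~\ref{thm:unimodal}, the determinant
\[
\det(H^{[N]}-t\,uy^\tp-z)=\det(H^{[N]}-z)\,\bigl(1-tF(z)\bigr)
\]
has no zeros in the upper half-plane $\C_+$. Hence $F$ omits $(-\infty,-1]\cup(0,\infty)$ on $\C_+$. Being an open map, it also omits $0$. Equivalently, $F(F+1)$ omits $[0,\infty)$, so it has a holomorphic square root $h:\C_+\to\C_+$.

The positive measure in the Nevanlinna representation of $h$ has at $\lambda$ the mass $\lim_{\eta\downarrow0}\eta|h(\lambda+\mathrm i\eta)|=|\nu_\lambda|$. Consequently,
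\[
\sum_\lambda\frac{|\nu_\lambda|\im z}{|\lambda-z|^2}\le\im h(z)\le|F(z)|+1,\qquad z\in\C_+.
\]
Take $z=-1+\mathrm i$. Then $|\lambda-z|^2\le2(1+\lambda)^2$, and $|F(z)|\le\|u\|_1\|y\|_1$ by \eqref{eq:G}.
\end{proof}

The next step is to recover products $f_ig_j$ with $i\ne j$. Write $\|f\|_s=\max_{s\le i<s+d}|f_i|$.

\begin{lemma}[A path through the factors]\label{lem:path}
Fix $j\ge d$. For any $f,g\in\R^{N+1}$ there is an integer $s'\in[j-d,j]$ such that
\[
|g^{(d)}_j|\,\|f\|_{s'}\le C\sum_{r=0}^d\sum_{k\le j+d}|f^{(r)}_kg^{(r)}_k|.
\]
\end{lemma}

\begin{proof}
Put $k_d=j$. The entry $g^{(r)}_{k_r}=\sum_kg^{(r-1)}_k(M_r)_{k,k_r}$ is a sum of at most two terms. Going backwards, we can therefore choose $k_{r-1}$ with $(M_r)_{k_{r-1},k_r}>0$ and $|g^{(r)}_{k_r}|\le C|g^{(r-1)}_{k_{r-1}}|$. Then $j-q\le k_0\le j+p$, and
\begin{equation}\label{eq:gpath}
|g^{(d)}_j|\le C|g^{(r)}_{k_r}|,\qquad 0\le r\le d.
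\end{equation}

Let $I_0=\{k_0\}$. Obtain the interval $I_r$ from $I_{r-1}$ by adding one index, on the left if $M_r$ is a lower factor and on the right if it is an upper factor. Then $k_r\in I_r$, and $I_d=[k_0-p,k_0+q]\subset[j-d,j+d]$. For $k\in I_{r-1}$, the $k$-th equation of $f^{(r-1)}=M_r^{[N]}f^{(r)}$ involves two consecutive entries of $f^{(r)}$, both with positive coefficients. Starting from $f^{(r)}_{k_r}$, these equations determine $f^{(r)}$ on all of $I_r$. Thus
\[
\max_{I_r}|f^{(r)}|\le C\Bigl(\max_{I_{r-1}}|f^{(r-1)}|+|f^{(r)}_{k_r}|\Bigr),
\]
and by induction $\max_{I_d}|f|\le C\sum_r|f^{(r)}_{k_r}|$. Multiply by $|g_j^{(d)}|$, use \eqref{eq:gpath}, and take $s'=k_0-p$.
\end{proof}

\begin{proposition}[Uniform absolute moments]\label{pro:moments}
For all $i,j,n\in\Nzero$,
\[
\sup_N\int(1+x)^n\dd|\mu_{i,j}^{[N]}|(x)<\infty.
\]
\end{proposition}

\begin{proof}
Each eigenvalue equation involves at most $d+1$ consecutive entries, and its two outer coefficients are nonzero and independent of $\lambda$. Solving forwards or backwards gives, for fixed $s,s'\ge0$,
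\begin{equation}\label{eq:propagate}
\|f\|_s\le C(1+\lambda)^{|s-s'|}\|f\|_{s'},\qquad
\|g\|_s\le C(1+\lambda)^{|s-s'|}\|g\|_{s'}.
\end{equation}
Fix $s\ge d$. Apply Lemma~\ref{lem:path} at an index $l\in[s,s+d-1]$ with $|g_l|=\|g\|_s$. The eigenvalue equation gives $g^{(d)}_l=(w_l-\lambda)g_l$, and the index $s'$ of that lemma satisfies $|s-s'|\le d$. Together with \eqref{eq:propagate} and Lemma~\ref{lem:TV}, this yields
\begin{equation}\label{eq:window}
\sum_\lambda\frac{\dist(\lambda,[w_s,w_{s+d}])}{(1+\lambda)^{d+2}}\,\|f\|_s\|g\|_s\le C.
\end{equation}

We first treat large eigenvalues. Choose $s>\max(i,j,d)$ with $(s-i)/q\ge n+d+2$. The first $s$ eigenvalue equations read
\[
(\lambda-H^{[s-1]})(f_0,\ldots,f_{s-1})^\tp=b,
\]
where $b$ is supported on the indices $k\ge s-q$ and has entries bounded by $C\|f\|_s$. The $(i,k)$ entry of $(H^{[s-1]})^h$ vanishes unless $k-i\le hq$. The Neumann series therefore gives a number $\Lambda\ge w_{s+d}+1$, independent of $N$, such that
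\[
|f_i|\le C\lambda^{-(s-i)/q}\|f\|_s,\qquad |g_j|\le C\|g\|_s,\qquad \lambda\ge\Lambda;
\]
the second bound comes from the transposed equations. Now \eqref{eq:window} gives $\sum_{\lambda\ge\Lambda}(1+\lambda)^n|f_ig_j|\le C$.

For the other eigenvalues, choose a new $s\ge d$ with $w_s\ge\Lambda+1$. If $\lambda<\Lambda$, then \eqref{eq:propagate} gives $|f_ig_j|\le C\|f\|_s\|g\|_s$. Hence \eqref{eq:window} also gives $\sum_{\lambda<\Lambda}(1+\lambda)^n|f_ig_j|\le C$.
\end{proof}

\subsection{The mixed-type representation}

\begin{theorem}[Karlin--McGregor formula for ordered generators]\label{thm:mixed}
Let $Q$ be an ordered generator. There are unique finite real Borel measures $\mu_{i,j}$ on $[0,\infty)$ such that
\begin{equation}\label{eq:laplace}
P_{i,j}(t)=\int_0^\infty\e^{-xt}\dd\mu_{i,j}(x),\qquad t\ge0.
\end{equation}
They are the weak limits of the $\mu_{i,j}^{[N]}$. All their absolute moments are finite, $\int x^n\dd\mu_{i,j}=(H^n)_{i,j}$, and
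\begin{equation}\label{eq:mixed}
P_{i,j}(t)=\sum_{a=1}^p\sum_{b=1}^q\int_0^\infty
B_i^{(b)}(x)\,\e^{-xt}\,A_j^{(a)}(x)\dd\mu_{b-1,a-1}(x),\qquad t\ge0.
\end{equation}
At $t=0$ this is the mixed-type biorthogonality of the two polynomial families.
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:moments}, the positive and negative parts of $\mu_{i,j}^{[N]}$ are bounded and tight. Every subsequence thus has a weakly convergent subsequence. The limit has finite absolute moments, and the integrals of continuous functions of polynomial growth converge. By \eqref{eq:muN}, the limit satisfies \eqref{eq:laplace}. A finite real measure on $[0,\infty)$ is determined by its Laplace transform, so the limit is unique and the whole sequence converges.

For large $N$, the $n$-th moment of $\mu_{i,j}^{[N]}$ equals $(H^n)_{i,j}$. The eigenvalue equations also give $f_i=\sum_bB_i^{(b)}(\lambda)f_{b-1}$ and $g_j=\sum_aA_j^{(a)}(\lambda)g_{a-1}$. Substitute these expressions in \eqref{eq:muN} and let $N\to\infty$.
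\end{proof}

\section{The positive spectral resolution}\label{sec:positive}

In this section $Q$ is strictly ordered. With $w_{-1}=-\infty$, put
\[
\Delta_m=(w_{m-1},w_{m+1}),\qquad \Omega_m=(\C\setminus\R)\cup\Delta_m,\qquad m\in\Nzero.
\]
The intervals $\Delta_m$ cover $\R$. On $\Delta_m$ the eigenvectors will be normalized at the state $m$, whose diagonal measure turns out to be positive there. The local descriptions are then glued together.

\subsection{Cofactors and their ratios}

For a fixed truncation, define the polynomials
\[
\Phi_i(z)=\adj(H^{[N]}-z)_{i,N},\qquad \Psi_j(z)=\adj(H^{[N]}-z)_{N,j}.
\]
They are positive for $z<0$. For $n<N$ they satisfy
\begin{equation}\label{eq:cofactor}
\sum_{k\le N}T_{n,k}\Phi_k(z)=(w_n-z)\Phi_n(z),\qquad
\sum_{k\le N}\Psi_k(z)T_{k,n}=(w_n-z)\Psi_n(z).
\end{equation}

\begin{lemma}[Normal families of cofactor ratios]\label{lem:normal}
If $m<N$, then $\Phi_m$ has no zeros in $\Omega_m$, and $(-1)^m\Phi_m>0$ on $\Delta_m$. For fixed $i$ and $m$, the functions $\Phi_i/\Phi_m$, $N>\max(i,m)$, are locally uniformly bounded on $\Omega_m$. The same statements hold for $\Psi$.
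\end{lemma}

\begin{proof}
We treat $\Phi$; the argument for $\Psi$ is its transpose. Delete row $N$ and column $m$ from $T^{[N]}$. Apply Lemma~\ref{lem:bordered} to the resulting matrix, with row $m$ as $*$, column $N$ as $\dagger$, and the numbers $w_n$, $n<N$, $n\ne m$, as the $a_i$. Its determinant is $\beta=(-1)^m\Phi_m$, which is not identically zero. The gap contains $\Delta_m$. This proves the first assertion.

Next let $k+1<N$ and $t>0$. Delete row $N$ of $T^{[N]}$, and insert between rows $k$ and $k+1$ a new row $*$, equal to row $k$ plus $t$ times row $k+1$. This is a left multiplication by a nonnegative bidiagonal matrix, so the result is TN. Apply Lemma~\ref{lem:bordered} with the numbers $w_0,\ldots,w_{N-1}$. Expanding along the new row and using \eqref{eq:cofactor}, we find
\[
\pm\beta(z)=(w_k-z)\Phi_k(z)+t\,(w_{k+1}-z)\Phi_{k+1}(z).
\]
The right-hand side is positive for $z<0$, so it has no zeros in $\C\setminus[0,\infty)$. Neither do its two summands. Since $t>0$ is arbitrary, the function
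\[
\frac{(w_{k+1}-z)\Phi_{k+1}(z)}{(w_k-z)\Phi_k(z)}
\]
omits $(-\infty,0]$ on $\C\setminus[0,\infty)$. On this domain, the branch of $\arg(\Phi_{k+1}/\Phi_k)$ that vanishes on the negative axis is therefore bounded by $2\pi$ in absolute value. Hence the corresponding branch $h=\log(\Phi_i/\Phi_m)$ satisfies $|\im h|\le2\pi|i-m|$, and the Poisson formula gives
\[
|h'(z)|\le\frac{4\pi|i-m|}{\dist(z,[0,\infty))}.
\]
At $z=-1$ all terms of \eqref{eq:cofactor} are nonnegative, so $T_{n,n\pm1}\Phi_{n\pm1}(-1)\le(w_n+1)\Phi_n(-1)$. Thus $h(-1)$ is bounded in $N$. Integrate $h'$ from $-1$ to $-1\pm\mathrm i$, then horizontally, and then vertically to $z$. On every bounded set we obtain
\begin{equation}\label{eq:growth}
|\Phi_i(z)/\Phi_m(z)|\le C|\im z|^{-K},
\end{equation}
with a constant $C$ and an integer $K$ that do not depend on $N$.

It remains to get a bound near $\Delta_m$. Let $[a,b]\subset\Delta_m$. The ratio $\Phi_i/\Phi_m$ is holomorphic on the closed disc with diameter $[a,b]$. On its boundary, $|z-a||z-b|=(b-a)|\im z|$. By \eqref{eq:growth} and the maximum principle, $(z-a)^K(z-b)^K\Phi_i/\Phi_m$ is bounded in the disc, uniformly in $N$.
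\end{proof}

\begin{lemma}[Local positivity]\label{lem:local}
Let $m<N$, and let $\lambda\in\Delta_m$ be an eigenvalue of $H^{[N]}$. Then
\[
f_mg_m>0,\qquad
f_ig_j=\frac{\Phi_i(\lambda)}{\Phi_m(\lambda)}\,\frac{\Psi_j(\lambda)}{\Psi_m(\lambda)}\,f_mg_m .
\]
\end{lemma}

\begin{proof}
Since $\lambda$ is simple, $\adj(H^{[N]}-\lambda)=c\,fg^\tp$ with $c$ real and nonzero. So $\Phi_i(\lambda)=cf_ig_N$ and $\Psi_j(\lambda)=cf_Ng_j$. Lemma~\ref{lem:normal} gives
\[
0<\Phi_m(\lambda)\Psi_m(\lambda)=c^2(f_mg_m)(f_Ng_N).
\]
The identity follows, and it remains to show that $f_Ng_N\ge0$.

Increasing $w_N$ preserves the order, and increasing $T_{N,N}$ preserves total nonnegativity of $T^{[N]}$. By Theorem~\ref{thm:unimodal}, $H^{[N]}+te_Ne_N^\tp$ has real spectrum for every real $t$. Hence the function $G_{N,N}(z)=\sum_\lambda f_Ng_N/(\lambda-z)$ takes no nonzero real value on $\C_+$. Being an open map, it takes no real value there. It behaves like $-1/z$ at infinity, so it maps $\C_+$ into $\C_+$. All the numbers $f_Ng_N$ are therefore nonnegative.
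\end{proof}

\subsection{One positive measure and entire eigenfunctions}

\begin{theorem}[Positive spectral resolution]\label{thm:main}
Let $Q$ be a strictly ordered generator. There are a positive Radon measure $\sigma$ on $[0,\infty)$ and entire functions $\varphi_i,\psi_j$, $i,j\in\Nzero$, real on $\R$, with the following properties.
\begin{enumerate}
\item[(i)] The sequences $\varphi=(\varphi_i)$ and $\psi=(\psi_j)$ satisfy $Q\varphi(z)=-z\varphi(z)$ and $Q^\tp\psi(z)=-z\psi(z)$ for all $z\in\C$.
\item[(ii)] All zeros of $\varphi_m$ and $\psi_m$ are real, and $(-1)^m\varphi_m$ and $(-1)^m\psi_m$ are positive on $\Delta_m$.
\item[(iii)] For all $i,j,n\in\Nzero$ one has $\int x^n|\varphi_i\psi_j|\dd\sigma<\infty$, and
\[
P_{i,j}(t)=\int_0^\infty\e^{-xt}\varphi_i(x)\psi_j(x)\dd\sigma(x),\qquad t\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal} and Montel's theorem, there is a subsequence of truncations along which
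\[
\Phi_i/\Phi_m\to R_{i,m},\qquad \Psi_j/\Psi_m\to S_{j,m}
\]
locally uniformly on $\Omega_m$, for all $i,j,m$. On $\Omega_m\cap\Omega_k$ we have $R_{i,m}=R_{i,k}R_{k,m}$ and $R_{k,m}R_{m,k}=1$. In particular, $R_{0,m}$ has no non-real zeros, and on $\Omega_m\cap\Omega_k$ the functions $R_{0,m}$ and $R_{0,k}$ have the same zeros with the same multiplicities. The sets $\Omega_m$ cover $\C$, so these zeros form a locally finite subset of $\R$. None lies in $\Delta_0$, because $R_{0,0}=1$.

By the Weierstrass theorem, there is a real entire function $\varphi_0$ with exactly these zeros and multiplicities. Choose its sign so that it is positive on $\Delta_0$, and set
\[
\varphi_i=\frac{\varphi_0}{R_{0,m}}\,R_{i,m}\qquad\text{on }\Omega_m .
\]
These definitions agree on overlaps and give real entire functions. On $\Omega_m$, the function $\varphi_m$ has no zeros and $\varphi_i=R_{i,m}\varphi_m$. Define $\psi_j$ in the same way from the $S_{j,m}$.

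Assertion (i) is the limit of \eqref{eq:cofactor}. On $\Delta_m\cap\Delta_{m+1}=(w_m,w_{m+1})$, the function $R_{m+1,m}$ is a zero-free limit of negative functions, so it is negative. The same holds for $S_{m+1,m}$. Induction on $m$ proves (ii).

By Lemma~\ref{lem:local}, the measure $\mu_{m,m}^{[N]}$ is positive on $\Delta_m$, and there
\[
\dd\mu_{i,j}^{[N]}=(\Phi_i/\Phi_m)(\Psi_j/\Psi_m)\dd\mu_{m,m}^{[N]}.
\]
Test against continuous functions with compact support in $\Delta_m$, and use Proposition~\ref{pro:moments} and Theorem~\ref{thm:mixed}. In the limit, $\mu_{m,m}$ is positive on $\Delta_m$, and
\begin{equation}\label{eq:rankone}
\dd\mu_{i,j}=\frac{\varphi_i\psi_j}{\varphi_m\psi_m}\dd\mu_{m,m}\qquad\text{on }\Delta_m .
\end{equation}
Define $\dd\sigma=\dd\mu_{m,m}/(\varphi_m\psi_m)$ on $\Delta_m$. This measure is positive by (ii). The definitions agree on overlaps, by \eqref{eq:rankone} with $i=j=m+1$. Hence $\dd\mu_{i,j}=\varphi_i\psi_j\dd\sigma$ on all of $\R$, and (iii) follows from Theorem~\ref{thm:mixed}.
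\end{proof}

\begin{remark}[The skip-free cases]
If $q=1$, then $\Phi_0$ is constant, and one can take $\varphi_i=B_i^{(1)}$. If $p=q=1$, both families can be taken polynomial, $\sigma=\mu_{0,0}$, and Theorem~\ref{thm:main} is the formula of \cite{KM} for the minimal process.

For a conservative generator with $q=1$, the passage time from $0$ to $N+1$ has Laplace transform $\prod_\lambda\lambda/(\lambda+s)$, where $\lambda$ runs over the eigenvalues of $H^{[N]}$. This is the Brown--Shao formula; see \cite{Fill}. For ordered generators, Theorem~\ref{thm:unimodal} then shows that this time is a sum of $N+1$ independent exponential variables with distinct rates, as it is for birth--death processes.
\end{remark}

\subsection{Resolvents and long-time behavior}

Since $\sigma$ is positive, there is no cancellation at the bottom of the spectrum. This gives the next result. Its second part may be compared with Kesten's ratio limit theorem \cite{Kesten}, which concerns discrete time and assumes uniform irreducibility.

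\begin{corollary}[Resolvent at the origin and ratio limits]\label{cor:long}
Let $Q$ be strictly ordered.
\begin{enumerate}
\item[(i)] For all $i,j$, the difference
\[
\int_0^\infty\e^{-st}P_{i,j}(t)\dd t-\varphi_i(-s)\psi_j(-s)\int_{[0,1]}\frac{\dd\sigma(x)}{s+x}
\]
extends holomorphically from $\re s>0$ to $\re s>-1$. The process is recurrent if and only if $\int_{[0,1]}x^{-1}\dd\sigma(x)=\infty$.
\item[(ii)] Let $\lambda_*=\min\supp\sigma$. All the numbers $\varphi_i(\lambda_*)$ and $\psi_j(\lambda_*)$ are positive, and for $s\ge0$,
\[
\lim_{t\to\infty}\frac{P_{i,j}(t+s)}{P_{k,l}(t)}
=\e^{-\lambda_*s}\,\frac{\varphi_i(\lambda_*)\psi_j(\lambda_*)}{\varphi_k(\lambda_*)\psi_l(\lambda_*)} .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The Laplace transform of $P_{i,j}$ is $\int\varphi_i\psi_j\,(s+x)^{-1}\dd\sigma$. The part $x>1$ is holomorphic for $\re s>-1$. For $x\in[0,1]$, the quotient $(\varphi_i(x)\psi_j(x)-\varphi_i(-s)\psi_j(-s))/(s+x)$ is entire in both variables. This proves the extension. Since $0\in\Delta_0$, we have $\varphi_0(0)\psi_0(0)>0$. Letting $s\downarrow0$ with $i=j=0$ gives the recurrence criterion.

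For (ii), the bounds $\e^{-H_{0,0}t}\le P_{0,0}(t)\le C\e^{-\lambda_*t}$ give $\lambda_*\le H_{0,0}<w_0$. So $\varphi_0(\lambda_*)$ and $\psi_0(\lambda_*)$ are positive. Let $Z(t)$ be the mass of the measure $\e^{-xt}\dd\sigma$ on $[\lambda_*,\lambda_*+1]$. After division by $Z(t)$, this restricted measure converges to $\delta_{\lambda_*}$. The rest of the spectrum contributes $O(\e^{-(\lambda_*+1)t})=o(Z(t))$ to $P_{i,j}(t+s)$. Hence
\[
P_{i,j}(t+s)/Z(t)\longrightarrow\e^{-\lambda_*s}\varphi_i(\lambda_*)\psi_j(\lambda_*).
\]
Taking $j=0$, and then $i=0$, shows that $\varphi(\lambda_*)$ and $\psi(\lambda_*)$ are nonnegative. A zero entry would force its neighbors to vanish, by the eigenvalue equation, and would spread to the index $0$. So all entries are positive, and the limit follows.
\end{proof}

\section{Obstructions to stronger representations}\label{sec:sharp}

This section examines two natural strengthenings of the preceding theorems. One asks for positive entries in the matrix of measures, and the other drops the order of the clock. Both are false.

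\subsection{Failure of entrywise positivity}

In the bounded theory, $P_{0,0}$ is the Laplace transform of one entry of an entrywise positive matrix of measures \cite[Section~4]{Manas}. By uniqueness, a representation of that kind requires $\mu_{0,0}\ge0$.

\begin{proposition}[A signed return measure]\label{pro:signed}
Let $\hT$ be any stochastic matrix with a PBF of type $(p,q)=(2,1)$. Let the clock in \eqref{eq:clock} be nondecreasing and unbounded. If $v_2/v_1$ exceeds a constant depending only on $\hT$, then $\mu_{0,0}$ is not a positive measure.
\end{proposition}

\begin{proof}
Put $T=V\hT$, $a=H_{1,1}-H_{0,0}$ and $b=H_{2,2}-H_{0,0}$. By Theorem~\ref{thm:mixed}, the moments $m_n=\int(x-H_{0,0})^n\dd\mu_{0,0}$ are the $(0,0)$ entries of $(H-H_{0,0}I)^n$. Thus $m_0=1$, $m_1=0$, and
\begin{gather*}
m_2=T_{0,1}T_{1,0},\qquad m_3=T_{0,1}(aT_{1,0}-T_{1,2}T_{2,0}),\\
m_4=m_2^2+T_{0,1}\bigl((a^2+T_{1,2}T_{2,1})T_{1,0}-(a+b)T_{1,2}T_{2,0}\bigr).
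\end{gather*}
The Hankel determinant $\det[m_{i+j}]_{i,j=0}^2=m_2m_4-m_3^2-m_2^3$ equals
\[
T_{0,1}^2T_{1,2}\bigl(T_{2,1}T_{1,0}^2+(a-b)T_{1,0}T_{2,0}-T_{1,2}T_{2,0}^2\bigr)
=T_{0,1}^2T_{1,2}\,v_1v_2\,(c_1v_1-c_2v_2),
\]
where
\[
c_1=\hT_{2,1}\hT_{1,0}^2+(1-\hT_{1,1})\hT_{1,0}\hT_{2,0},\qquad
c_2=(1-\hT_{2,2})\hT_{1,0}\hT_{2,0}+\hT_{1,2}\hT_{2,0}^2>0.
\]
It is negative when $v_2/v_1>c_1/c_2$, which is impossible for a positive measure.
\end{proof}

For strictly increasing clocks of this kind, $\varphi_0\psi_0$ must change sign on the support of $\sigma$. In particular, the two families in Theorem~\ref{thm:main} cannot both be normalized to equal $1$ at the state $0$.

\subsection{Arbitrary clocks and reversibility}

The next result is a probabilistic counterpart of a theorem of Al Ahmadieh and Vinzant \cite{AV}, by which a real stable determinantal multiaffine polynomial has a Hermitian determinantal representation. The proof is direct and does not use their theorem.

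\begin{theorem}[Real spectrum for all clocks forces reversibility]\label{thm:rigid}
Let $\hT$ be an irreducible, recurrent, banded stochastic matrix on $\Nzero$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\hT$ is reversible.
\item[(ii)] For every clock $V$, the transition function of $V(\hT-I)$ has the form \eqref{eq:laplace}, with finite real measures on $[0,\infty)$.
\end{enumerate}
If \textup{(i)} fails, then \textup{(ii)} fails for a clock that increases strictly to infinity outside a set of three states.
\end{theorem}

\begin{proof}
A time change of a reversible chain is reversible, so (i) implies (ii) by Kendall's representation \cite{Kendall}. Assume that $\hT$ is not reversible, and let $\pi$ be its invariant measure. The \emph{trace} on a finite set is the chain observed at its visits to that set. The restriction of $\pi$ is invariant for it.

\emph{Step 1: some trace on three states is not reversible.} For $i,j\ge1$, let $\Gamma_0(i,j)$ be the expected number of visits to $j$, starting from $i$, before the chain hits $0$. This number is the same for the trace on any set containing $0,i,j$. If all traces on three states were reversible, the matrix $Y=[\Gamma_0(i,j)/\pi_j]$ would be symmetric. The banded matrix $X=[\pi_i(\delta_{i,j}-\hT_{i,j})]_{i,j\ge1}$ satisfies $YX=I$, and hence $X^\tp Y=I$. All sums involved are finite, so $X^\tp=X^\tp(YX)=(X^\tp Y)X=X$. This is detailed balance on the states $i,j\ge1$. Invariance of $\pi$ extends it to the state $0$, a contradiction.

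\emph{Step 2: the rates on the three states.} Let $\mathcal S$ be a set of three states whose trace kernel $\Theta_0$ is not reversible. The matrix $\diag(\pi)(I-\Theta_0)$ has zero row and column sums, so it has the form
\[
\begin{bmatrix}
c_2+c_3&-c_3-\alpha&-c_2+\alpha\\
-c_3+\alpha&c_1+c_3&-c_1-\alpha\\
-c_2-\alpha&-c_1+\alpha&c_1+c_2
\end{bmatrix},\qquad c_k\ge|\alpha|>0.
\]
Put $\kappa=c_1c_2+c_1c_3+c_2c_3$. Every principal minor of order two equals $\kappa+\alpha^2$. Choose the rates on $\mathcal S$ to be $V_{\mathcal S}=\diag(c_1,c_2,c_3)\diag(\pi)$. The characteristic polynomial of $V_{\mathcal S}(I-\Theta_0)$ is then $z(z^2-2\kappa z+\kappa(\kappa+\alpha^2))$. It has the non-real zeros $\kappa\pm\mathrm i\alpha\sqrt\kappa$.

\emph{Step 3: the remaining rates.} For $i,j\notin\mathcal S$, let $\Gamma(i,j)$ be the expected number of visits to $j$ before the chain hits $\mathcal S$. Then $\Gamma(i,j)\le\Gamma(j,j)<\infty$. Given $\epsilon>0$, choose the rates $v_j$, $j\notin\mathcal S$, strictly increasing to infinity and such that $\sum_j\Gamma(j,j)/v_j\le\epsilon$. The resulting process $(X_t)$ does not explode, since $\hT$ is recurrent. Its hitting time $\tau$ of $\mathcal S$ satisfies $\mathrm E_i\tau\le\epsilon$ for all $i$. By the Markov property (Khas'minskii's lemma), $\mathrm E_i\tau^n\le n!\,\epsilon^n$. Therefore
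\[
\Theta_{a,b}(z)=\hT_{a,b}+\sum_{i\notin\mathcal S}\hT_{a,i}\,\mathrm E_i[\e^{z\tau};X_\tau=b],\qquad a,b\in\mathcal S,
\]
is holomorphic for $|z|<1/\epsilon$, and its entries differ from those of $\Theta_0$ by at most $\epsilon|z|/(1-\epsilon|z|)$. By Hurwitz's theorem, for small $\epsilon$ the determinant of $V_{\mathcal S}-z-V_{\mathcal S}\Theta(z)$ has a non-real zero $z_0$ in this disc.

Let $G_{\mathcal S}(z)=[\int_0^\infty\e^{zt}P_{a,b}(t)\dd t]_{a,b\in\mathcal S}$. Decomposing at the first clock event and at the next visit to $\mathcal S$ gives
\[
\bigl(V_{\mathcal S}-z-V_{\mathcal S}\Theta(z)\bigr)G_{\mathcal S}(z)=I,\qquad \re z<0,\quad |z|<1/\epsilon.
\]
If \eqref{eq:laplace} held, $G_{\mathcal S}$ would extend holomorphically to $\C\setminus[0,\infty)$. The identity would then persist on the slit disc, and taking determinants at $z_0$ would give $0=1$.
\end{proof}

\begin{example}[The Pi\~neiro processes]
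In their PBF region, the Pi\~neiro kernels are recurrent \cite[Section~8]{Manas}. If $p\ne q$ they are not reversible, because some jump has no reverse. Each such kernel has the positive resolution of Theorem~\ref{thm:main} under every strictly increasing unbounded clock. Under some clock that is strictly increasing outside three states, its resolvent has a non-real pole.
\end{example}

\section{Conclusions and outlook}

The Karlin--McGregor formula extends to non-reversible generators of arbitrary finite bandwidth with unbounded rates, once the scalar shift of the bounded theory is replaced by an increasing diagonal shift. The spectrum stays real, and a single positive measure still describes all transition probabilities. Entire functions take the place of the orthogonal polynomials. Positivity is no longer attached to the state $0$: at spectral values near $w_m$, it is carried by the state $m$.

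Some questions are left open. If the sequence $w_n$ has ties, Theorem~\ref{thm:mixed} applies, but we have not proved the scalar positive form. The order of growth of $\varphi_i$ and $\psi_j$ has not been determined. Finally, Theorem~\ref{thm:unimodal} and the argument of Lemma~\ref{lem:TV} do not depend on the bandwidth in an essential way, which suggests looking for a similar resolution for totally positive kernels with unbounded jumps.

\end{document}
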